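# Large steady axisymmetric Navier–Stokes flows outside a periodic cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the steady axisymmetric Navier–Stokes equations outside a periodic cylinder for forces and boundary data of arbitrary size and for every flux $\nu$. The solution tends to a constant axial velocity, which can be prescribed when $\nu<0$. This removes the smallness assumption from a theorem of Li and Pan. For $\nu<-1$ the torque on the cylinder can also be prescribed, so all admissible data have a continuum of solutions. Neither threshold, $0$ or $-1$, can be raised. Finally, for every $\nu$ we construct data with at least two solutions.

## 1. Introduction and results

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\Omega=\{r>1\}\subset\mathbb R^2\times\mathbb T$, with cylindrical coordinates $(r,\theta,z)$. We study
$$-\Delta u+u\cdot\nabla u+\nabla p=f,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u=u_*\ \text{ on }r=1,\tag{1.1}$$
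$$u\to c\,e_z\quad\text{uniformly as }r\to\infty.\tag{1.2}$$
All fields, including $p$, are axisymmetric and periodic in $z$. A *solution* has $u\in W^{2,q}_{\rm loc}(\overline\Omega)$ and $p\in W^{1,q}_{\rm loc}(\overline\Omega)$ for all $q<\infty$. It is classical in $\Omega$ if $f$ is locally Hölder continuous.

Write $\bar h(r)$ for the mean of $h$ in $z$, $\tilde h=h-\bar h$, and $h_k$ for the Fourier coefficients in $z$. The *flux* is $\nu=\overline{u_{*,r}}$, so that $\bar u_r=\nu/r$. Since $\bar f_re_r$ is a gradient, we absorb it into the pressure and assume $\bar f_r=0$.

### Previous results

The best existence result I know for this problem is due to Li and Pan [LP, Theorem 1.1]. Put $\|h\|_{(\lambda)}=\operatorname{ess\,sup}r^\lambda|h|$. Let $\nu<0$, $u_*=\nu e_r+\mu e_\theta+g$, $\lambda>3/2$, $\lambda_\theta>3$ and $\lambda_z>2$. Suppose that
$$\sum_k(1+k^2)|g_k|+\|\bar f_\theta\|_{(\lambda_\theta)}+\|\bar f_z\|_{(\lambda_z)}+\sum_{k\ne0}\|f_k\|_{(\lambda)}\tag{1.3}$$
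is **sufficiently small**. They construct a solution with $c=0$ such that
$$\sum_{j=0}^2\Big(\|\partial_r^j(\bar u_\theta-\tfrac\sigma r)\|_{(1+\tau+j)}+\|\partial_r^j\bar u_z\|_{(\tau+j)}+\sum_{k\neq0}|k|^{2-j}\|\partial_r^ju_k\|_{(3/2+\tau)}\Big)<\infty\tag{1.4}$$
for some $\tau>0$ and $\sigma\in\mathbb R$, with $\sigma=\mu$ if $\nu<-2$. The perturbation is bounded linearly by (1.3). For $\nu<-2$ they obtain infinitely many solutions, and they ask whether non-uniqueness occurs for $\nu\ge-2$.

Earlier, Higaki [H] treated $\nu<-2$ and small forces, which need not be periodic. For $f=g=0$ and $\nu<-1$, Hamel's explicit flows
$$\frac\nu re_r+\Big(\frac{\mu-\alpha}r+\alpha r^{\nu+1}\Big)e_\theta,\qquad \alpha\in\mathbb R,$$
are a classical example of non-uniqueness [G, §XII.2]. Kozono, Terasawa and Wakasugi [KTW] studied the decay of given swirl-free solutions.

For large axisymmetric data, Korobkov, Pileckas and Russo proved existence in bounded domains [KPR1] (see [Z] for Lipschitz domains) and outside bounded bodies in $\mathbb R^3$ [KPR2]. These theorems do not cover $\Omega$. It is two-dimensional at infinity, so the Dirichlet integral does not control the limit of $u$.

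### New results

Our only assumptions on the data are
$$u_*\in C^2(\mathbb T),\qquad \|\tilde f\|_{(\lambda)}+\|\bar f_\theta\|_{(\lambda_\theta)}+\|\bar f_z\|_{(\lambda_z)}<\infty,\qquad\lambda>1,\ \ \lambda_\theta>3,\ \ \lambda_z>2.\tag{H}$$

**Theorem 1 (arbitrary data and flux).** Assume (H) and let $\nu\in\mathbb R$. Then (1.1) has a solution with $\nabla u\in L^2(\Omega)$ such that, for some $c,\sigma\in\mathbb R$ and $\tau>0$,
$$\bar u_z=c+O(r^{-\tau}),\qquad|\tilde u|+|\nabla\tilde u|=O(r^{-\lambda}),\tag{1.5}$$
and $\bar u_\theta=\sigma/r+O(r^{-1-\tau})$. If $\nu<0$, then $c$ can be prescribed arbitrarily, in particular as $c=0$.

For any solution, the quantity
$$J=r^3(\bar u_\theta/r)'-r^2\,\overline{u_ru_\theta}-\int_r^\infty s^2\bar f_\theta\,ds$$
is independent of $r$. Evaluating it at $r=1$ shows that prescribing $J$ means prescribing the torque on the cylinder.

**Theorem 2 (a continuum of solutions for all data).** Assume (H) and $\nu<-1$. For every $c,J\in\mathbb R$, problem (1.1)–(1.2) has a solution with this value of $J$. It satisfies $\nabla u\in L^2(\Omega)$, (1.5) and, for some $\alpha\in\mathbb R$,
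$$r\bar u_\theta=\begin{cases}-\dfrac J{\nu+2}+\alpha r^{\nu+2}+O(r^{-\tau}),&\nu\ne-2,\\[2mm] J\log r+\alpha+O(r^{-\tau}),&\nu=-2.\end{cases}\tag{1.6}$$

**Corollary 3.** In the setting of [LP], a solution satisfying (1.4), with $\sigma=\mu$ if $\nu<-2$, exists whenever (1.3) is *finite*.

**Theorem 4 (sharpness).** Let $f=0$ and $u_*=\nu e_r+\mu e_\theta+me_z$ with constants $\nu,\mu,m$.

1. If $-1\le\nu\le2$, then $u^0=\frac\nu re_r+\frac\mu re_\theta+me_z$ is the only solution of (1.1)–(1.2) with $c=m$.
2. If $0\le\nu\le2$, there is no solution with $c\neq m$.

Thus the threshold $-1$ in Theorem 2 and the threshold $0$ for prescribing $c$ cannot be raised, even for small perturbations. Theorem 4 makes no assumption on the Dirichlet integral.

**Theorem 5 (non-uniqueness at every flux).** For every $\nu\in\mathbb R$ and $\varepsilon>0$ there are $\mu\in\mathbb R$ and a smooth force with $|f|\le\varepsilon e^{-r}$ such that (1.1)–(1.2), with $u_*=\nu e_r+\mu e_\theta$ and $c=0$, has two distinct smooth solutions that are $O(1/r)$.

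Theorems 2 and 5 answer the question of Li and Pan. We do not claim their linear norm bound for large data, and we do not decide whether $c$ can be prescribed when $\nu>2$.

### Method

We use Leray's invading domains and contradiction argument, with outer boundary conditions that fix the fluxes of axial and angular momentum. There are two main estimates.

- The swirl is controlled for an arbitrarily large meridional flow (Section 4). The logarithmic test functions come from the theory of non-coercive elliptic equations [D].
- Positive flux is handled by truncating the head pressure (Section 5). This builds on ideas of Amick [A] and on the level-set method of [KPR1]. As in [KLW], no Bernoulli law is needed.

## 2. Preliminaries

Let $\Omega_R=\Omega\cap\{r<R\}$. We normalize integrals by $\int h=\int\bar h\,r\,dr$ and write $\|\cdot\|$ for the $L^2$ norm. Put $\langle h\rangle_R=\bar h(R)$ and $|h|_r=(\overline{|h|^2}(r))^{1/2}$. The mean-zero primitive in $z$ is $\partial_z^{-1}$. We have
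$$|\tilde h|_r\le|\partial_zh|_r,\qquad\sup_z|\tilde h|\le2\pi\overline{|\partial_zh|},\qquad |h|_r^2\le\|\nabla h\|^2\log r\ \ \text{ if }h|_{r=1}=0.\tag{2.1}$$
For vector fields, $|\nabla u|^2=|\nabla u_r|^2+|\nabla u_\theta|^2+|\nabla u_z|^2+(u_r^2+u_\theta^2)/r^2$.

We use the standard $W^{2,q}$ regularity of the Stokes system with Dirichlet or Navier-type boundary conditions [ADN, G]. We also use the following interior estimate [ST, G].

**(S)** Let $-\Delta w+\nabla\pi=F+\operatorname{div}M$ and $\operatorname{div}w=0$ in a ball $D$. Let $D'\Subset D$ and $1<q<\infty$. Then
$$\|w\|_{W^{1,q}(D')}\le C\big(\|F\|_{L^q(D)}+\|M\|_{L^q(D)}+\|w\|_{L^1(D)}\big).$$
If $M=0$, the same bound holds for $\|\nabla^2w\|_{L^q(D')}+\|\nabla\pi\|_{L^q(D')}$.

Set $\Gamma=ru_\theta$ and $\kappa=\nu+2$. The azimuthal equation is
$$\mathcal L\Gamma:=-\Delta\Gamma+B\cdot\nabla\Gamma=rf_\theta,\qquad B=(u_r+2/r)e_r+u_ze_z,\qquad\operatorname{div}B=0.\tag{2.2}$$
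For a solution in $\Omega_R$, $R\le\infty$, average (2.2) and the axial equation in $z$ and integrate once. This gives constants $J$ and $K$ with
$$r\bar\Gamma'-\kappa\bar\Gamma=J+S_\theta,\qquad S_\theta=r^2\,\overline{\tilde u_r\tilde u_\theta}+\int_r^Rs^2\bar f_\theta\,ds,\tag{2.3}$$
$$r\bar u_z'-\nu\bar u_z=K+S_z,\qquad S_z=r\,\overline{\tilde u_r\tilde u_z}+\int_r^Rs\bar f_z\,ds.\tag{2.4}$$
For $R=\infty$, this $J$ is the one defined in Section 1. By (2.1) and (H),
$$\int_1^R(|S_\theta|+|S_z|)\frac{dr}r\le C(1+\|\nabla u\|^2).\tag{2.5}$$

## 3. The truncated problems

Let $c_0$ be the prescribed limit if $\nu<0$, and let $c_0=0$ otherwise. For an integer $R\ge3$ we solve (1.1) in $\Omega_R$ with
$$u_r=\nu/R,\qquad R\,\partial_ru_z=\min(\nu,0)(u_z-c_0)\qquad\text{on }r=R,\tag{3.1}$$
and one of the following conditions on $r=R$:

- **(D)** $u_\theta=0$. This is used for Theorem 1.
- **(T)** $R\,\partial_r\Gamma-\kappa\Gamma=J$. This is used for Theorem 2, so only when $\kappa<1$.

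For a degree argument, we deform the data with a parameter $t\in[0,1]$:
$$\nu_t=-2+t(\nu+2),\qquad u_*^t=\nu_te_r+t(u_*-\nu e_r),\qquad (f,c_0,J)_t=t(f,c_0,J).$$
In particular $\kappa_t=t\kappa$. **In Sections 3–5 we suppress the index $t$, and all constants are independent of $t$, $R$ and the solution.** Put $N=1+\|\nabla u\|$.

Let $b=\frac\nu re_r+c_0e_z$. In these sections write $g=u_*-b|_{r=1}$, so that $\bar g_r=0$. We extend $g$ by Hopf's construction:
$$a=\frac1r\big(-\partial_z(\chi\psi)e_r+\chi g_\theta e_\theta+\partial_r(\chi\psi)e_z\big),\qquad\psi=(r-1)g_z-\partial_z^{-1}g_r.$$
The smooth cutoff $\chi(r)$ equals $1$ near $r=1$ and $0$ for $r\geq2$. It can be chosen with $(r-1)(|\chi|+|\chi'|)$ as small as we wish. The field $a$ is $C^1$ and solenoidal. By Hardy's inequality, for each $\epsilon\in(0,1)$ we can arrange that
$$\big\||a|\,|h|\big\|\le\epsilon\|\nabla h\|\quad\text{whenever }h|_{r=1}=0.\tag{3.2}$$

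Write $u=b+a+v$. Then $\big|\|\nabla v\|-N\big|\le C_\epsilon$. Let $X$ be the space of axisymmetric solenoidal fields in $H^1(\Omega_R)$ that vanish on $r=1$ and have zero radial component on $r=R$. In case (D) we also require zero azimuthal component there. The weak problem is to find $v\in X$ such that, for all $\varphi\in X$,
$$\int\nabla(a+v):\nabla\varphi+\int(u\cdot\nabla u-f)\cdot\varphi=\Big\langle\min(\nu,0)v_z\varphi_z+\big((\nu+1)v_\theta+\tfrac JR\big)\varphi_\theta\Big\rangle_R.\tag{3.3}$$
The space $X$ contains all compactly supported axisymmetric solenoidal fields, including those with nonzero axial flux. Hence the associated pressure is periodic. By Stokes regularity, $u\in W^{2,q}(\Omega_R)$ and $p\in W^{1,q}(\Omega_R)$ for all $q<\infty$.

By (2.1), $|u|_r\le CN(1+\log r)^{1/2}$. Together with (H), this gives
$$\|f\|\le C,\qquad\Big|\int f\cdot v\Big|\le C\|\nabla v\|,\qquad\int|\bar f||u|+\int|\tilde f||\tilde u|+\big\||\tilde f||\bar u|\big\|\le CN.\tag{3.4}$$

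## 4. The swirl estimate

**Lemma 6.** For every $\eta>0$ there is $C_\eta$ such that all solutions of (3.3) satisfy
$$\|u_\theta/r\|\le\eta N+C_\eta.$$

**Proof.** *Step 1: removing the slowly decaying part of the force.* Fix $\epsilon\in(0,1)$ and $a$ as in (3.2). Since $\lambda>1$, there is $L=L_\epsilon$ with $r|\tilde f_\theta|\le\epsilon$ for $r>L$. Solve
$$-\Delta\zeta+\frac\kappa r\partial_r\zeta+\bar u_z\partial_z\zeta=r\tilde f_\theta\mathbf 1_{r>L},\qquad\zeta|_{r=1}=0.$$
On $r=R$ impose $\zeta=0$ in case (D) and $\partial_r\zeta=0$ in case (T). This problem is coercive for the measure $r^{1-\kappa}dr\,dz$, so it has a unique solution, which lies in $H^2$. Its mean solves the homogeneous problem, so $\bar\zeta=0$.

Multiply the equation by $2\zeta$ and average in $z$. By (2.1), the function $y=\overline{\zeta^2}$ satisfies
$$-y''-\frac{1-\kappa}ry'+y\le\epsilon^2,\qquad y(1)=0,\qquad y'(R)=0.$$
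The maximum principle gives $|\zeta|_r\le\epsilon$ for all $r$.

The function $\gamma=rv_\theta-\zeta$ vanishes on $r=1$ and satisfies $\mathcal L\gamma=F+\operatorname{div}G$, where
$$F=r\bar f_\theta+r\tilde f_\theta\mathbf 1_{r\le L},\qquad G=\nabla(ra_\theta)-ra_\theta B-\zeta\tilde B.$$
On $r=R$ we have $G_r=0$ and $RB_r=\kappa$. In case (T), $R\partial_r\gamma=\kappa\gamma+j$ there, with $j=J+\kappa\zeta$. In case (D), $\gamma=0$ there, and we set $j=0$.

By (2.1), $\|\zeta\tilde B\|\le C\epsilon N$. Using also (3.2) and $\lambda_\theta>3$, we get
$$A:=1+\int|F|+\langle|j|\rangle_R+\|G\|\le C\epsilon N+C_\epsilon.\tag{4.1}$$

*Step 2: a logarithmic estimate.* Fix $\beta\in(0,1)$. In case (T), choose it so that $\kappa\le\beta$ for all $t$. For $s>0$ put
$$y_s=\frac A\beta(e^{\beta s}-1),\qquad h_s=\min\Big\{s,\ \frac1\beta\log\Big(1+\frac{\beta|\gamma|}A\Big)\Big\}.$$
Let $H$ be the odd Lipschitz function with $H'(x)=(A+\beta|x|)^{-2}\mathbf 1_{|x|<y_s}$, and let $\hat H(x)=\int_0^xH$. Then $H'(\gamma)|\nabla\gamma|^2=|\nabla h_s|^2$.

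Test the equation for $\gamma$ with $H(\gamma)$. The drift contributes only a boundary term, and we obtain
$$\|\nabla h_s\|^2=\big\langle\kappa(\gamma H(\gamma)-\hat H(\gamma))+jH(\gamma)\big\rangle_R+\int FH(\gamma)-\int H'(\gamma)\,G\cdot\nabla\gamma.$$
We have
$$0\le xH(x)-\hat H(x)\le\int_0^{y_s}yH'(y)\,dy,\qquad |H|\le\int_0^{y_s}H'(y)\,dy,\qquad H'(\gamma)|\nabla\gamma|\le\frac{|\nabla h_s|}A.$$
Therefore
$$\|\nabla h_s\|^2\le\int_0^{y_s}(A+\beta y)H'(y)\,dy+\|\nabla h_s\|=s+\|\nabla h_s\|,$$
and so $\|\nabla h_s\|\le1+\sqrt s$.

*Step 3: an estimate on each circle.* Fix $\ell\in(1,1/\beta)$. For a given $r$ take $s=s_0+\ell\log r$, with $s_0\ge1$. Let $m(r)$ be the proportion of $z\in\mathbb T$ for which $|\gamma(r,z)|\ge y_s$. On this set $h_s=s$, so (2.1) gives
$$m(r)\le(1+s^{-1/2})^2\,\frac{\log r}s.$$
For all large $s_0$ it follows that
$$m(r)\le\frac{1+1/\ell}2<1\qquad\text{and}\qquad m(r)\le\frac{4\log r}{s_0}.$$
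Split the circle into this set and its complement. Since $rv_\theta=\gamma+\zeta$, (2.1) yields
$$|rv_\theta|_r\le y_s+\epsilon+\sqrt{m(r)}\,\big(|rv_\theta|_r+2\pi|r\partial_zv_\theta|_r\big).$$
The first bound on $m(r)$ lets us absorb the term $\sqrt{m(r)}\,|rv_\theta|_r$. The second then gives
$$|v_\theta|_r\le Ce^{\beta s_0}A\,r^{\beta\ell-1}+C\Big(\frac{\log r}{s_0}\Big)^{1/2}|\partial_zv_\theta|_r.$$
Take the norm in $L^2(dr/r)$. Since $\beta\ell<1$,
$$\|v_\theta/r\|\le Ce^{\beta s_0}A+Cs_0^{-1/2}\|\nabla v\|.$$
Choose first $s_0$ large and then $\epsilon$ small, and use (4.1). ∎

## 5. The a priori bound

**Proposition 7.** All solutions of (3.3) satisfy $N\le C$.

**Proof.** Suppose there are solutions $u_n$, with parameters $t_n$ and $R_n$, such that $N_n\to\infty$. We often omit $n$. After passing to a subsequence, $\nu_n\to\nu_\infty$, and $R_n$ is either constant or tends to infinity. Also $u_n/N_n\rightharpoonup U$ in $H^1$ on bounded parts of the limit domain, with $\operatorname{div}U=0$ and $U|_{r=1}=0$.

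*Step 1: the energy identity.* By Lemma 6,
$$\|u_\theta/r\|=o(N),\qquad\langle u_\theta^2\rangle_R\le C+2\|u_\theta/r\|\|\nabla u\|=o(N^2).$$
Take $\varphi=v$ in (3.3). We have
$$\int(u\cdot\nabla v)\cdot v=\frac\nu2\langle|v|^2\rangle_R,\qquad\int(b\cdot\nabla b)\cdot v=0,\qquad(v\cdot\nabla b)\cdot v=\nu\frac{v_\theta^2-v_r^2}{r^2}.$$
By (3.2), $|\int(v\cdot\nabla a)\cdot v|=|\int(v\cdot\nabla v)\cdot a|\le\epsilon\|\nabla v\|^2$. The other terms containing $a$, $f$ or $J$ are at most $C_\epsilon N$. Since $\epsilon$ is arbitrary and $u$ does not depend on it,
$$\|\nabla u\|^2+\frac{|\nu|}2\langle(u_z-c_0)^2\rangle_R=\nu\|u_r/r\|^2+o(N^2).\tag{5.1}$$

Because $\bar u_r=\nu/r$, (2.1) gives $\int_{r>\rho}u_r^2/r^2\le C+N^2/\rho^2$. With Rellich's theorem, this shows that $\|u_r/r\|/N\to\|U_r/r\|$. Hence
$$1\le\nu_\infty\|U_r/r\|^2.\tag{5.2}$$
This is already a contradiction if $\nu_\infty\le0$. So assume $\nu_\infty>0$ and $\nu_n>0$. We are then in case (D), with $c_0=0$. We will show that $U=0$.

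*Step 2: the head pressure.* Let $\omega=\operatorname{curl}u$ and $\Phi=p+|u|^2/2$, normalized by $\bar p(1)=0$. Then
$$\nabla\Phi-f=u\times\omega-\operatorname{curl}\omega.\tag{5.3}$$
The averaged radial equation is
$$\big(\bar p+\overline{u_r^2}\big)'=\big(\overline{u_\theta^2}-\overline{u_r^2}\big)/r.\tag{5.4}$$
Integrating it gives $\langle\Phi\rangle_R=-\|u_r/r\|^2+\frac12\langle u_z^2\rangle_R+o(N^2)$.

Since $v_r=v_\theta=0$ on $r=R$, integration by parts gives $\|\operatorname{curl}v\|=\|\nabla v\|$. Thus $\|\omega\|=N+O(1)$, and (5.1) becomes
$$\|\omega\|^2=-\nu\langle\Phi\rangle_R+o(N^2).\tag{5.5}$$

Let $\xi\in H^1(\Omega_R)$ be axisymmetric and vanish near $r=1$. On $r=R$ we have $\omega_\theta=u_\theta=0$. Hence $(u\times\omega)_r=0$ there, and $\int\operatorname{curl}\omega\cdot\nabla\xi=0$. By (5.3), $\operatorname{div}(u\times\omega)=|\omega|^2+u\cdot(\nabla\Phi-f)$. Multiplying (5.3) by $\nabla\xi$ therefore gives
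$$\int\nabla\Phi\cdot\nabla\xi+\int(|\omega|^2+u\cdot\nabla\Phi)\,\xi=\int f\cdot\nabla\xi+\int(f\cdot u)\,\xi.\tag{5.6}$$
If $0\le\xi\le1$, the right side is $O(N)(1+\|\nabla\xi\|)$. To see this, write $f\cdot u=\bar f\cdot u+\tilde f\cdot\tilde u+\tilde f\cdot\bar u$, note that $\int(\tilde f\cdot\bar u)\xi=\int(\tilde f\cdot\bar u)\tilde\xi$, and use (3.4) and (2.1).

*Step 3: good circles near the wall.* Put $\Psi_n=\Phi_n/N_n^2$. Locally, $u\cdot\nabla u$ and $\nabla|u|^2$ are $O(N^2)$ in $L^{3/2}$. By (S) and (5.4), $\Psi_n$ is bounded in $W^{1,3/2}$ on compact interior sets. Along a subsequence, $\Psi_n\to\Psi$ in $L^{3/2}_{\rm loc}$.

Apply the inequality
$$\sup_z|h|\le C\|h\|_{L^{3/2}(\mathbb T)}^{1/3}\|h\|_{W^{1,3/2}(\mathbb T)}^{2/3}$$
to $\Psi_n-\Psi$ and integrate in $r$. Along a further subsequence, $\Psi_n(r,\cdot)\to\Psi(r,\cdot)$ uniformly for almost every $r$.

By (5.4) and (2.1), $|\bar\Psi(r)|\le C(r-1)$ for $r\le2$. By (5.3), $\nabla\Psi=U\times\operatorname{curl}U$. Since $U$ vanishes on $r=1$, Poincaré's inequality gives
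$$\int_{\Omega_{1+h}}|\nabla\Psi|\le Ch\int_{\Omega_{1+h}}|\nabla U|^2=o(h)\qquad(h\to0).$$
Hence $h^{-1}\int_1^{1+h}\sup_z|\Psi|\,dr\to0$. So for each $\delta\in(0,1)$ there is $r_\delta\in(1,1+\delta)$ such that
$$\sup_z|\Psi_n(r_\delta,z)|<\delta\quad\text{for all large }n.\tag{5.7}$$

*Step 4: truncation.* Let $\Theta$ equal $1$ on $(-\infty,-2\delta]$, equal $0$ on $[-\delta,\infty)$, and be affine in between. Put $\hat\Theta(x)=\int_x^0\Theta$. Then $\hat\Theta(x)\ge-x-2\delta$ for all $x$.

By (5.7), $\xi_n=\Theta(\Psi_n)\mathbf 1_{r>r_\delta}$ is admissible in (5.6). It satisfies $-\nabla\Psi_n\cdot\nabla\xi_n=\delta|\nabla\xi_n|^2$. By (5.7) and (5.5),
$$-\int(u\cdot\nabla\Psi_n)\xi_n=\int_{r>r_\delta}u\cdot\nabla\hat\Theta(\Psi_n)=\nu\langle\hat\Theta(\Psi_n)\rangle_R\ge\frac{\|\omega\|^2}{N^2}-2\nu\delta+o(1).$$
Dividing (5.6) by $-N^2$, we obtain
$$\delta\|\nabla\xi_n\|^2+\frac1{N^2}\int(1-\xi_n)|\omega|^2\le2\nu_\infty\delta+o(1)\,(1+\|\nabla\xi_n\|).\tag{5.8}$$

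In particular, $\limsup_n\|\nabla\xi_n\|^2\le2\nu_\infty$. The almost everywhere limit $\xi^\delta=\Theta(\Psi)\mathbf 1_{r>r_\delta}$ therefore satisfies $\|\nabla\xi^\delta\|^2\le2\nu_\infty$, a bound independent of $\delta$.

Extend $\xi^\delta$ by zero to $r\le1$ and let $\delta\to0$. The limit is the indicator function of $\{r>1,\ \Psi<0\}$, and its gradient lies in $L^2$. Such an indicator function is constant, hence zero. Thus $\Psi\ge0$ almost everywhere.

Consequently $\xi_n\to0$ almost everywhere for each fixed $\delta$. So $\sqrt{1-\xi_n}\,\omega_n/N_n\rightharpoonup\operatorname{curl}U$ in $L^2_{\rm loc}$, and (5.8) gives $\|\operatorname{curl}U\|^2\le2\nu_\infty\delta$. Since $\delta$ is arbitrary, $\operatorname{curl}U=0$.

The extension of $U$ by zero to $r\le1$ is divergence-free and curl-free, hence harmonic. It vanishes on an open set, so $U=0$. This contradicts (5.2). ∎

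**Proposition 8.** Problem (3.3) has a solution for $t=1$ and every $R$.

**Proof.** Fix the cutoff $\chi$. By the Riesz theorem, (3.3) reads $v=\mathcal T_t(v)$. The map $\mathcal T:[0,1]\times X\to X$ is continuous and compact, because the embedding $X\subset L^3$ and the trace map into $L^2$ are compact. By Proposition 7, the Leray–Schauder degree of $I-\mathcal T_t$ on a large ball does not depend on $t$.

At $t=0$ we have $\nu=-2$, and $a$, $f$, $c_0$, $J$ all vanish. Multiply the quadratic term $v\cdot\nabla v$ by $s\in[0,1]$. Any solution of the resulting problem satisfies $-\Delta\Gamma+s\,v\cdot\nabla\Gamma=0$, with $\Gamma=0$ on $r=1$ and a homogeneous Dirichlet or Neumann condition on $r=R$. Testing with $\Gamma$ gives $\Gamma=0$. The energy identity then reads
$$\|\nabla v\|^2+2\|v_r/r\|^2+\langle v_z^2\rangle_R=0,$$
so $v=0$. At $s=0$ the map is an injective linear compact perturbation of the identity. The degree is therefore $\pm1$. ∎

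## 6. The far field

From now on the data are the original ones. Let $Q_\rho=(\rho-1,\rho+1)\times\mathbb T$, with measure $dr\,dz$. Applied on balls of a fixed size, (S) gives estimates on these sets with constants independent of $\rho$. The next lemma is an estimate of Saint-Venant type.

**Lemma 9.** Assume (H). Let $u$ solve (1.1), and suppose that $\|u-ce_z\|_{L^4(Q_\rho)}\to0$ as $\rho\to\infty$. Then (1.2) holds, and
$$\|\tilde u\|_{W^{2,q}(Q_\rho)}\le C_q\,\rho^{-\lambda}\qquad\text{for all }q<\infty.\tag{6.1}$$
For some $\tau>0$, (1.5) and (1.6) hold and $r\bar u_z'=O(r^{-\tau})$. If $\bar\Gamma$ is bounded, then also $|\bar\Gamma-\sigma|+r|\bar\Gamma'|=O(r^{-\tau})$ for some $\sigma$.

**Proof.** By (S) with $M=-u\otimes u$, the field $u$ is bounded in $H^1(Q_\rho)$ uniformly in $\rho$, hence in every $L^q(Q_\rho)$. Two more applications of (S) bound $u$ in $W^{2,q}(Q_\rho)$ and $\tilde p$ in $W^{1,q}(Q_\rho)$. In particular, $\nabla u$ and $\tilde p$ are bounded, and $V=u-ce_z\to0$ uniformly.

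The oscillating part satisfies
$$-\Delta\tilde u+c\,\partial_z\tilde u+\nabla\tilde p=\tilde f-\operatorname{div}M,\qquad M=\bar V\otimes\tilde u+\tilde u\otimes\bar V+\widetilde{\tilde u\otimes\tilde u}.\tag{6.2}$$
Given $\delta\in(0,1)$, choose $L\geq2$ so that $|M|_r\le\delta|\tilde u|_r$ for $r\ge L$. Let $\eta_\rho=1/\cosh(\delta(r-\rho))$. Let $\eta$ be $\eta_\rho$ times a fixed cutoff that vanishes near $r=1$ and equals $1$ for $r\ge2$. Test (6.2) with the solenoidal, exponentially decaying field
$$\varphi=\eta\tilde u-\eta'(\partial_z^{-1}\tilde u_r)e_z.$$
For $r\ge2$ we have $|\eta'|+|\eta''|\le2\delta\eta$. By (2.1),
$$|\varphi-\eta\tilde u|_r+|\nabla\varphi-\eta\nabla\tilde u|_r\le C\delta\eta|\nabla\tilde u|_r.$$
Moreover $\int\eta\,\partial_z\tilde u\cdot\tilde u=0$, and the region $r<L$ contributes $O(e^{-\delta\rho})$. So $E=\int\eta_\rho|\nabla\tilde u|^2$ satisfies
$$E\le C(1+|c|)\delta E+CE^{1/2}\Big(\int\eta_\rho|\tilde f|^2\Big)^{1/2}+C_\delta e^{-\delta\rho}.$$
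Fixing $\delta$ small gives $E\le C\rho^{1-2\lambda}$. Hence $\|\tilde u\|_{H^1(Q_\rho)}\le C\rho^{-\lambda}$.

It follows that $\tilde u$ and $M$ are $O(\rho^{-\lambda})$ in $L^q(Q_\rho)$. Apply (S) to (6.2), treating $c\,\partial_z\tilde u$ as a divergence. This gives the same bound for $\tilde u$, and hence for $M$, in $W^{1,q}(Q_\rho)$. A second application gives (6.1).

Consequently $|S_\theta|+|S_z|=O(r^{-\tau})$ for small $\tau>0$. We take $\tau$ smaller than the nonzero numbers among $|\nu|$ and $|\kappa|$. By variation of constants,
$$rY'-kY=O(r^{-\tau}),\quad k\ne-\tau\qquad\Longrightarrow\qquad Y=\alpha r^k+O(r^{-\tau}).$$
Applied to (2.3), after subtracting $-J/\kappa$ or $J\log r$, this gives (1.6). Applied to (2.4), together with $\bar u_z\to c$, it gives $K=-\nu c$ and $\bar u_z=c+O(r^{-\tau})$. The remaining assertions follow from (1.6), (2.3) and (2.4). ∎

## 7. Proofs of Theorems 1 and 2 and Corollary 3

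**Proof of Theorems 1 and 2.** Let $u^R$ be given by Proposition 8. Proposition 7 and local Stokes regularity bound $u^R$ in $W^{2,q}_{\rm loc}(\overline\Omega)$. A subsequence converges in $C^1_{\rm loc}(\overline\Omega)$ to a solution $u$ of (1.1) with $\nabla u\in L^2(\Omega)$. Evaluating (2.3) and (2.4) at $r=1$ shows that the constants $J_R,K_R$ of $u^R$ converge to those of $u$.

*The axial mean.* Since $\tilde u_r^R=0$ on $r=R$, both $S_\theta$ and $S_z$ vanish there. If $\nu\le0$, (3.1) therefore gives $K_R=-\nu c_0$, and so $K=-\nu c_0$. Thus
$$\bar u_z(r)-c_0=r^\nu(\bar u_z(1)-c_0)+\int_1^r(r/s)^\nu S_z(s)\frac{ds}s.$$
By (2.5) and dominated convergence, $\bar u_z\to c_0$ if $\nu<0$, and $\bar u_z$ has a finite limit if $\nu=0$. If $\nu>0$, then
$$\bar u_z=-\frac K\nu+\alpha r^\nu-\int_r^\infty(r/s)^\nu S_z(s)\frac{ds}s.$$
The logarithmic bound in (2.1) forces $\alpha=0$. In all cases $\bar u_z$ has a limit $c$, and $c=c_0$ if $\nu<0$.

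*The azimuthal mean in case (D).* Here $\bar\Gamma^R(1)$ is fixed, $\bar\Gamma^R(R)=0$, and $J_R$ is bounded. If $\kappa\ne0$, the function $Y=\bar\Gamma^R+J_R/\kappa$ solves $rY'-\kappa Y=S_\theta$. Integrate from $R$ if $\kappa>0$ and from $1$ if $\kappa<0$. By (2.5), $|\bar\Gamma^R|\le C$.

If $\kappa=0$, integrating (2.3) over $(1,R)$ gives $|J_R|\log R\le C$, and again $|\bar\Gamma^R|\le C$. So $\bar\Gamma$ is bounded in case (D).

*The azimuthal mean in case (T).* The boundary condition gives $J_R=J$, so $u$ has the prescribed value of $J$. Integrating (2.3) from $1$ gives $\bar\Gamma=O(r^\beta)$ for every $\beta>\max(\kappa,0)$. Since $\kappa<1$, we get $\bar u_\theta\to0$.

In both cases $\bar u\to ce_z$. Also $\|\tilde u\|_{L^4(Q_\rho)}\le C\|\nabla u\|_{L^2(Q_\rho)}\to0$. Lemma 9 now gives all the stated asymptotics. ∎

**Proof of Corollary 3.** Finiteness of (1.3) implies (H). Take $c=0$. Use Theorem 1 if $-2\le\nu<0$, and Theorem 2 with $J=-\kappa\mu$ if $\nu<-2$. In both cases $\bar\Gamma$ is bounded, and in the second case $\sigma=\mu$.

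Since $\lambda>3/2$, (6.1) gives $r|S_\theta'|+r|S_z'|=O(r^{-\tau})$ for small $\tau>0$. Lemma 9 and the derivatives of (2.3) and (2.4) then give the bounds on the means in (1.4).

For the other modes we use the linear result [LP, Propositions 3.1 and 3.5]. For $k\neq0$, consider the $k$-th mode of the system linearized at $\nu e_r/r$, with force $F_k$ and boundary value $g_k$. It has a unique solution $w_k=o(1/r)$, and
$$X_k:=\sum_{j=0}^2|k|^{2-j}\|\partial_r^jw_k\|_{(\lambda)}\le C\big(\|F_k\|_{(\lambda)}+k^2|g_k|\big).$$
Apply this to $w=u-\nu e_r/r$, with $F=f-h$ and $h=w\cdot\nabla w$.

By (6.1) and boundary regularity, $\|\tilde h(r,\cdot)\|_{C^{1/2}(\mathbb T)}\le Cr^{-\lambda}$. Hence $\|h_k\|_{(\lambda)}\le C|k|^{-1/2}$, and so $\sum_{k\neq0} X_k/|k|<\infty$. Thus the nonzero modes of $w$ and $\nabla w$ are summable in $\|\cdot\|_{(\lambda)}$, while their zero modes are bounded. Young's convolution inequality gives $\sum_{k\ne0}\|h_k\|_{(\lambda)}<\infty$. Therefore $\sum_{k\neq0} X_k<\infty$, which proves (1.4). ∎

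## 8. Proof of Theorem 4

Let $u$ solve (1.1)–(1.2) with $-1\le\nu\le2$. Since $f=0$, Lemma 9 applies with every $\lambda$. Since $\kappa\ge1$ and $\bar u_\theta\to0$, we have $\alpha=0$ in (1.6). Hence $\Gamma\to\sigma$, $r\partial_r\Gamma\to0$ and $r\partial_ru_z\to0$ uniformly.

Multiply (2.2) by $\Gamma-\mu$, integrate over $\Omega_R$, and let $R\to\infty$. This gives
$$\|\nabla\Gamma\|^2+\frac\kappa2(\sigma-\mu)^2=0.$$
So $\Gamma\equiv\mu$. The field $w=u-u^0$ has $w_\theta=0$ and $\bar w_r=0$, and it satisfies
$$-\Delta w+u\cdot\nabla w+w\cdot\nabla u^0+\nabla\pi=0.$$
Multiply by $w$ and integrate in the same way. The pressure term $R\langle\tilde p\,\tilde u_r\rangle_R$ tends to zero, because $\tilde p$ is bounded and $\tilde u$ decays rapidly. We get
$$\|\nabla w\|^2+\frac\nu2(c-m)^2=\nu\|w_r/r\|^2.$$
If $c=m$ or $\nu\ge0$, then (2.1) gives
$$\|w_r\|^2+\|w_r/r\|^2\le\|\nabla w\|^2\le2\|w_r/r\|^2.$$
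Since $r>1$, this forces $w_r=0$, and then $w=0$. Both assertions follow. ∎

## 9. Proof of Theorem 5

We construct a neutral Taylor mode by a positivity argument, in the spirit of Velte [V]. We then use a device of Yudovich ([Y]; see also [G, §IX.2]).

Let $L_m=-\partial_r^2-\frac mr\partial_r+1$ on $(1,\infty)$. Call a function *decaying* if it is $O(r^ne^{-r})$ for some $n$. The homogeneous solutions are $r^{(1-m)/2}$ times modified Bessel functions. So for each continuous decaying right side and each value at $r=1$, there is a unique decaying solution. The strong maximum principle and Hopf's lemma apply.

**Claim.** For continuous decaying $F$, the system
$$L_{3-\nu}y=F,\qquad L_{-1}\psi=r^2y,\qquad\psi(1)=\psi'(1)=0$$
has a unique decaying solution. If $F\ge0$ and $F\not\equiv0$, then $\psi>0$ on $(1,\infty)$.

*Proof.* Write $y=y_0+\alpha y_1$, where $y_0(1)=0$ and $y_1>0$ is the decaying homogeneous solution. Let $\psi_i$ be the decaying solution of $L_{-1}\psi_i=r^2y_i$ with $\psi_i(1)=0$. By Hopf's lemma $\psi_1'(1)>0$, so the condition $\psi'(1)=0$ determines $\alpha$.

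If $F\ge0$ and $F\not\equiv0$, then $y_0>0$ and $\psi_0'(1)>0$. Hence $\alpha<0$ and $y(1)<0$. The equation $(\psi'/r)'=\psi/r-ry$ shows that $\psi$ is positive and increasing as long as $y<0$. Since $\psi$ decays, $y$ has a first zero $r_*$, and $\psi>0$ on $(1,r_*]$. On $(r_*,\infty)$ the maximum principle gives $y\ge0$, and then $\psi>0$. ∎

Fix a smooth function $Z$ with $Z=1$ on $[1,2]$, $Z'<0$ on $(2,3)$ and $Z=0$ on $[3,\infty)$. Let $A\ge1$. For $h\in C[2,3]$, let $\gamma$ be the decaying solution of
$$L_{-1-\nu}\gamma=-Z'h/r,\qquad\gamma(1)=0.$$
Apply the Claim with $F=2(A+Z)\gamma/r^4$, and put $\mathcal Kh=\psi|_{[2,3]}$.

The operator $\mathcal K$ is compact on $C[2,3]$. It maps nonzero nonnegative functions to strictly positive ones. By the Krein–Rutman theorem, $\mathcal Kh=s^{-2}h$ for some $s>0$ and $h>0$.

Let $\mathcal K_0$ be the same operator with $A+Z$ replaced by $1$. By the Claim, $\mathcal Kh\ge A(\min h)\,\mathcal K_01$. Evaluating at a minimum point of $h$ gives $s^{-2}\ge A\min\mathcal K_01$. Thus $s\to0$ as $A\to\infty$.

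With $\gamma,y,\psi$ corresponding to this eigenfunction, set $\Gamma_*=s(A+Z)$ and $\gamma_*=\gamma/s$. Then
$$L_{-1-\nu}\gamma_*=-\Gamma_*'\psi/r,\qquad L_{3-\nu}y=2\Gamma_*\gamma_*/r^4.\tag{9.1}$$
Define
$$W=\frac\nu re_r+\frac{\Gamma_*}re_\theta,\qquad\phi=\frac1r\big(\psi\cos z\,e_r+\gamma_*\cos z\,e_\theta-\psi'\sin z\,e_z\big).$$
The field $W$ solves (1.1) with $\mu=s(A+1)$ and the compactly supported force
$$f^0=-\frac sr\Big(Z''-\frac{1+\nu}rZ'\Big)e_\theta.$$
The field $\phi$ is smooth, nonzero and solenoidal. It vanishes on $r=1$ and is decaying together with its derivatives. Also $(\operatorname{curl}\phi)_\theta/r=-y\sin z$.

Equations (9.1) are the linearizations at $W$, in the direction $\phi$, of (2.2) and of the vorticity equation
$$\Big(u\cdot\nabla-\Delta-\frac2r\partial_r\Big)\frac{\omega_\theta}r=\frac{\partial_z(\Gamma^2)}{r^4}.$$
Hence $-\Delta\phi+W\cdot\nabla\phi+\phi\cdot\nabla W$ has no azimuthal component and is curl-free. It has zero mean in $z$, so it is the gradient of a periodic function.

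It follows that, for every $\delta>0$, both $W+\delta\phi$ and $W-\delta\phi$ solve (1.1) with the same boundary value and the same force
$$f=f^0+\delta^2\phi\cdot\nabla\phi.$$
Both are $O(1/r)$. Taking $A$ large and then $\delta$ small gives $|f|\le\varepsilon e^{-r}$. ∎
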